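\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Sums of inverse L\'evy subordinators]{A short proof of the scaling
limit theorems for sums of inverse L\'evy subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kaj and Martin-L\"of proved that a sum of many independent inverse
subordinators with heavy-tailed L\'evy measure, centered and rescaled,
converges to fractional Poisson motion or to fractional Brownian motion,
according to the growth of the number of terms. We obtain both limits
from one application of Dynkin's formula and one variance bound. The
argument treats all finite-dimensional distributions and both scalings
at once. It requires only that the lower index of the subordinator be
positive.
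\end{abstract}

\keywords{Inverse subordinator, long-range dependence, Dynkin's formula,
fractional Poisson motion, fractional Brownian motion.}

\maketitle

\section{Introduction and statement of results}

Every jump of a subordinator $\{X_t\}$ is an interval on which its first
passage time process $\{T_x\}$ stands still. If the jump sizes have finite
mean and infinite variance, the long intervals of this kind give $\{T_x\}$
long-range dependent increments. Kaj and Martin-L\"of \cite{KML} determined
the fluctuations of a sum of $m$ independent copies of $\{T_x\}$ on a
time scale $a_m\to\infty$. Their main theorem concerns the intermediate
regime, in which the expected number of flat intervals of length comparable
to $a_m$, counted over all copies, is of order one. The limit is then
fractional Poisson motion. When this number tends to infinity, the limit
is fractional Brownian motion.

The proof in \cite{KML} finds the marginal limits by double Laplace
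transforms, and reaches the multivariate ones by induction through coupled
systems of integral equations. The solution of the limiting system is
identified by a calculation of Gaigalas and Kaj \cite{GK}, who discovered
the limit process for renewal counting processes. Dombry and Kaj \cite{DK13}
developed a second approach, for renewal processes as well as
subordinators, based on the asymptotics of higher-order moment measures.
For renewal processes there is also a large deviation proof of the
one-dimensional convergence, due to Leipus, Pilipauskait\.e and Surgailis
\cite{LPS}. See \cite{DK11,KT} for related traffic models.

The idea of the present proof is as follows. A linear functional of
$x-\mu T_x$, where $\mu=E(X_1-X_0)$, is the terminal value of a process $W_t$
driven by the jumps of $X$. Dynkin's formula expresses its characteristic
function through an integral of the form $E\int e^{iW_t}\psi(X_t)\,dt$.
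If the factor $e^{iW_t}$ is dropped, the integral can be evaluated exactly,
because the mean occupation measure of $X$ is a multiple of Lebesgue
measure. The result already has the form of the limiting cumulant function.
The law of large numbers shows that the factor can indeed be dropped.
No recursion, Tauberian theorem or estimate of higher moments is needed.

The rest of this section gives the model and the theorems. Section 2
contains the variance bound and Section 3 the use of Dynkin's formula.
The proofs are completed in Section 4.

\subsection{The subordinator and its inverse}

Let $\{\widetilde X_t\}$ be a subordinator started at zero, with no drift,
with L\'evy measure $\nu$, and with
\[
\mu=\int_0^\infty v\,\nu(dv)<\infty,\qquad
\Phi(u)=\int_0^\infty(1-e^{-uv})\,\nu(dv).
\]
We assume $\nu(0,\infty)=\infty$, which follows from (\ref{index}) below.
Put $X_t=X_0+\widetilde X_t$, where the delay $X_0>0$ is independent of
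$\widetilde X$ and has tail
\begin{equation}\label{G}
G(r)=P(X_0>r)=\frac1\mu\int_r^\infty\nu(y,\infty)\,dy
=\frac1\mu\int_0^\infty(v-r)_+\,\nu(dv).
\end{equation}
This is the stationary delay, see \cite{HS}. The inverse subordinator is
\[
T_x=\inf\{t\ge0:X_t>x\}=\int_0^\infty 1_{\{X_t\le x\}}\,dt,\qquad x\ge0.
\]
Since $\nu$ is infinite, $X$ is strictly increasing. Thus $T$ is continuous,
$T_0=0$ and $T_{X_t}=t$.

By (\ref{G}), $Ee^{-uX_0}=\Phi(u)/(\mu u)$, and so
$\int_0^\infty Ee^{-uX_t}\,dt=1/(\mu u)$ for $u>0$. Uniqueness of Laplace
transforms gives the occupation formula
\begin{equation}\label{occ}
\mu\,E\int_0^\infty g(X_t)\,dt=\int_0^\infty g(x)\,dx
\end{equation}
for nonnegative or integrable $g$. In particular, the process
\[
Z(x)=x-\mu T_x,\qquad x\ge0,
\]
has mean zero.

\subsection{The limit theorems}

We assume that for some $0<\beta<1$ and some slowly varying function $L$,
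\begin{equation}\label{tail}
\nu(x,\infty)\sim x^{-1-\beta}L(x),\qquad x\to\infty,
\end{equation}
and that the lower index is positive,
\begin{equation}\label{index}
\sigma=\sup\{\alpha>0:\lim_{u\to\infty}u^{-\alpha}\Phi(u)=\infty\}>0.
\end{equation}
Let $T^1,T^2,\dots$ be independent copies of $T$, and let $a_m\to\infty$.
The symbol $\Rightarrow$ denotes weak convergence as $m\to\infty$ in
$C[0,\infty)$, with the topology of locally uniform convergence.

\begin{theorem}\label{thmFBM}
Assume (\ref{tail}), (\ref{index}) and $mL(a_m)/a_m^\beta\to\infty$. With
$b_m^2=ma_m^{2-\beta}L(a_m)/\mu$,
\[
\Big\{\frac1{b_m}\sum_{k=1}^m\Big(T^k_{a_mx}-\frac{a_mx}\mu\Big)\Big\}_{x\ge0}
\Rightarrow\{\mu^{-1}\sigma_\beta B_H(x)\}_{x\ge0},
\]
where $B_H$ is standard fractional Brownian motion, $H=1-\beta/2$ and
$\sigma_\beta^2=2/(\beta(1-\beta)(2-\beta))$.
\end{theorem}

\begin{theorem}\label{thmICR}
Assume (\ref{tail}), (\ref{index}) and $mL(a_m)/a_m^\beta\to c^\beta\mu$,
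where $0<c<\infty$. Then
\[
\Big\{\frac1{a_m}\sum_{k=1}^m\Big(T^k_{a_mx}-\frac{a_mx}\mu\Big)\Big\}_{x\ge0}
\Rightarrow\{-\mu^{-1}c\,Y_\beta(x/c)\}_{x\ge0}.
\]
The process $Y_\beta$ is continuous, has mean zero and starts at zero. For
real $\theta_1,\dots,\theta_n$ and $0=x_0\le x_1\le\dots\le x_n$, with
$\Delta x_j=x_j-x_{j-1}$,
\begin{equation}\label{cgf}
\begin{split}
&\log E\exp\Big\{\sum_{j=1}^n\theta_j\big(Y_\beta(x_j)-Y_\beta(x_{j-1})\big)\Big\}
=\frac1\beta\sum_{j=1}^n\theta_j^2\int_0^{\Delta x_j}\!\!\int_0^v
e^{\theta_ju}u^{-\beta}\,du\,dv\\
&\quad+\frac1\beta\sum_{j<l}\theta_j\theta_l
\exp\Big\{\sum_{j<k<l}\theta_k\Delta x_k\Big\}
\int_0^{\Delta x_j}\!\!\int_0^{\Delta x_l}
\frac{e^{\theta_lu+\theta_jv}}{(x_{l-1}-x_j+u+v)^{\beta}}\,du\,dv.
\end{split}
\end{equation}
\end{theorem}

\noindent{\bf Remarks}

\smallskip
{\bf a)} These are Theorems 1 and 2 of \cite{KML}, where $\sigma>\beta$ is
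assumed in place of (\ref{index}). The existence of $Y_\beta$ is part of
what is proved below.

\smallskip
{\bf b)} Formula (\ref{cgf}) has a compact form. For a bounded measurable
function $\ph$ on $[0,\infty)$ with compact support and $z\in\mathbb C$, put
\begin{align*}
Q_z(\ph;r)&=\int_0^\infty\ph(x)\ph(x+r)
\exp\Big\{z\int_x^{x+r}\ph(y)\,dy\Big\}\,dx,\\
\Lambda_z(\ph)&=\frac1\beta\int_0^\infty Q_z(\ph;r)\,r^{-\beta}\,dr .
\end{align*}
The right side of (\ref{cgf}) is $\Lambda_1(\ph)$ for the step function
\begin{equation}\label{step}
\ph=\sum_{j=1}^n\theta_j1_{(x_{j-1},x_j]}.
\end{equation}
To see this, split the double integral according to the intervals that
contain $x$ and $x+r$. If both lie in the $j$th, substitute $u=r$ and
$v=x+r-x_{j-1}$. If they lie in the $j$th and the $l$th, $j<l$, substitute
$v=x_j-x$ and $u=x+r-x_{l-1}$.

\smallskip
{\bf c)} The process $Y_\beta$ is known to be a compensated Poisson integral
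\cite{Ga,KT}. Kaj and Martin-L\"of note that their method makes no direct
use of this structure. Here it appears before any limit is taken; see the
comment after Lemma \ref{lemDynkin}.

\smallskip
{\bf d)} The individual tools are classical. The second moment formula in
Lemma \ref{lemVar} is in \cite{KML,La}, and the use of subadditivity there
follows Carlsson and Nerman's proof of Lorden's inequality \cite{CN}.
Deducing tightness from the variance and the bound $U(s)\le e/\Phi(1/s)$
is the route taken in \cite{KML}. The martingale in Lemma \ref{lemDynkin}
is of the type used by Kella and Whitt \cite{KW}. Our contribution is the
estimate in that lemma, which replaces the transform analysis and the
recursions of \cite{KML}.

\section{Analysis of the increments}

\subsection{A variance bound}

Let $U(s)=\int_0^\infty P(\widetilde X_t\le s)\,dt$ be the renewal function.
The strong Markov property at the first passage above $s$ shows that
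$U(s+r)\le U(s)+U(r)$. Since
$P(\widetilde X_t\le s)\le e\,Ee^{-\widetilde X_t/s}$, we also have
$U(s)\le e/\Phi(1/s)$.

\begin{lemma}\label{lemVar}
For $x,h\ge0$,
\[
E\big(Z(x+h)-Z(x)\big)^2\le2\mu h\,EU(X_0\wedge h).
\]
\end{lemma}

\begin{proof}
The increment $T_{x+h}-T_x$ is the time that $X$ spends in $(x,x+h]$.
By the Markov property and (\ref{occ}),
\[
E(T_{x+h}-T_x)^2=2E\int_0^\infty1_{\{x<X_t\le x+h\}}U(x+h-X_t)\,dt
=\frac2\mu\int_0^hU(s)\,ds.
\]
As the increment has mean $h/\mu$, the left side in the lemma equals
$2\mu\int_0^h(U(s)-s/\mu)\,ds$. Conditioning on $X_0$ and using
subadditivity, we get
\[
s/\mu=ET_s=E[U(s-X_0);X_0\le s]\ge U(s)-EU(X_0\wedge s).
\]
Thus $U(s)-s/\mu\le EU(X_0\wedge h)$ for $s\le h$.
\end{proof}

\subsection{The variance under scaling}

Fix $q$ with $0<q<\min(\sigma,1-\beta)$, and fix $K\ge1$. In what follows
$C$ denotes constants that depend only on $\nu$, $q$ and $K$, and
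$\|g\|=\sup_{0\le x\le K}|g(x)|$.

From (\ref{index}) and $\Phi(u)\sim\mu u$ as $u\to0$ we obtain
\begin{equation}\label{U}
U(s)\le C(s+s^q),\qquad s\ge0.
\end{equation}
By Karamata's theorem \cite[Theorem 1.5.11]{BGT}, assumption (\ref{tail})
implies
\begin{equation}\label{Gasym}
G(a)\sim\frac{L(a)}{\beta\mu a^\beta},\qquad
\frac{G(ar)}{G(a)}\to r^{-\beta},\qquad a\to\infty.
\end{equation}
The function $x^{1-q}G(x)$ is continuous, positive for $x>0$, and regularly
varying with positive index. Such a function is asymptotic to its running
supremum \cite[Theorem 1.5.3]{BGT}, so its supremum over $[0,Ka]$ is at most
$Ca^{1-q}G(a)$ for $a\ge1$. That is,
\begin{equation}\label{Potter}
G(ar)\le C\,G(a)\,r^{q-1},\qquad a\ge1,\quad 0<r\le K.
\end{equation}
The choice $r=1/a$ gives $a^{q-1}\le C\,G(a)$. Write $Z_a(x)=Z(ax)/a$.

\begin{lemma}\label{lemScaled}
For $a\ge1$, $x\ge0$ and $0\le h\le K$,
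\begin{equation}\label{incr}
E\big(Z_a(x+h)-Z_a(x)\big)^2\le C\,G(a)\,h^{1+q}.
\end{equation}
Moreover, $E\|Z_a\|^2\to0$ as $a\to\infty$.
\end{lemma}

\begin{proof}
We have $E(X_0\wedge ah)=a\int_0^hG(ar)\,dr$. By Lemma \ref{lemVar} and
(\ref{U}), the left side of (\ref{incr}) is therefore at most
\[
Ch\Big(\int_0^hG(ar)\,dr+a^{q-1}h^q\Big),
\]
and (\ref{incr}) follows from (\ref{Potter}). Since $x-Z_a(x)$ is
nondecreasing, $\|Z_a\|\le K/n+\max_{0\le j\le n}|Z_a(jK/n)|$ for every
$n\ge1$. Hence $E\|Z_a\|^2\le2K^2/n^2+CnG(a)$. Let $a\to\infty$ and then
$n\to\infty$.
\end{proof}

\section{Multivariate distributions}

Throughout this section $f$ is a real continuous function on $[0,\infty)$
that vanishes outside $[0,K]$, and
\[
\ph(x)=\int_x^\infty f(y)\,dy,\qquad
\langle f,Z\rangle=\int_0^\infty f(x)Z(x)\,dx,\qquad
\|f\|_1=\int_0^\infty|f(x)|\,dx.
\]

\subsection{The characteristic functional of one copy}

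The next lemma holds for every subordinator as in Section 1.1. It does
not use (\ref{tail}).

\begin{lemma}\label{lemDynkin}
We have
\[
Ee^{i\langle f,Z\rangle}=1-\int_0^KQ_i(\ph;r)\,G(r)\,dr+R,
\]
where
\[
|R|\le\|f\|_1\big(\|f\|+\|f\|_1^2\big)\,
E\big[\|Z\|(K+\|Z\|)\big]\int_0^KG(r)\,dr.
\]
\end{lemma}

\begin{proof}
Put
\[
W_t=\int_0^{X_t}\ph(y)\,dy-\mu\int_0^t\ph(X_s)\,ds.
\]
By Fubini's theorem and $T_x\wedge t=T_{x\wedge X_t}$,
\[
W_t=\int_0^Kf(x)\big(x\wedge X_t-\mu(T_x\wedge t)\big)\,dx
=\int_0^Kf(x)\,Z(x\wedge X_t)\,dx.
\]
Hence $|W_t|\le\|f\|_1\|Z\|$ for all $t$, and $W_t=\langle f,Z\rangle$ as
soon as $X_t\ge K$.

Write $e^{iW_t}=F(X_t)D_t$ with
\[
F(x)=\exp\Big\{i\int_0^x\ph(y)\,dy\Big\},\qquad
D_t=\exp\Big\{-i\mu\int_0^t\ph(X_s)\,ds\Big\}.
\]
The derivatives $F'=i\ph F$ and $F''=-(if+\ph^2)F$ are continuous and vanish
outside $[0,K]$. By Dynkin's formula,
$F(X_t)-\int_0^t\mathcal AF(X_s)\,ds$ is a martingale, where
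$\mathcal AF(x)=\int(F(x+v)-F(x))\,\nu(dv)$. Integrating Taylor's formula
\[
F(x+v)-F(x)=vF'(x)+\int_0^\infty(v-r)_+F''(x+r)\,dr
\]
against $\nu$ and using (\ref{G}), we find
\[
\mathcal AF=\mu F'+\mu F\psi,\qquad
\psi(x)=\int_0^\infty\frac{F''(x+r)}{F(x)}\,G(r)\,dr.
\]
The function $\psi$ vanishes outside $[0,K]$, and
$\|\psi\|\le(\|f\|+\|f\|_1^2)\int_0^KG(r)\,dr$.

The process $D$ is bounded and absolutely continuous, with
$F(X_t)\,dD_t=-\mu F'(X_t)D_t\,dt$. In the product rule for $F(X_t)D_t$ this
cancels the term $\mu F'$, so that
$e^{iW_t}-\mu\int_0^te^{iW_s}\psi(X_s)\,ds$ is a martingale. It is bounded
in modulus by the integrable variable $1+\mu\|\psi\|T_K$. Taking
expectations at $t=0$ and as $t\to\infty$, and then using (\ref{occ}),
we obtain
\begin{align*}
Ee^{i\langle f,Z\rangle}
&=EF(X_0)+\mu E\int_0^\infty e^{iW_t}\psi(X_t)\,dt\\
&=EF(X_0)+\int_0^\infty\psi(x)\,dx+R,
\end{align*}
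where $R=\mu E\int_0^\infty(e^{iW_t}-1)\psi(X_t)\,dt$. Thus
$|R|\le\|f\|_1\|\psi\|\,E[\|Z\|\,\mu T_K]$, which gives the stated bound
because $\mu T_K\le K+\|Z\|$.

Finally, $EF(X_0)=1+\int_0^\infty F'(r)G(r)\,dr$. The coefficient of
$G(r)\,dr$ in $EF(X_0)-1+\int_0^\infty\psi(x)\,dx$ is therefore, after an
integration by parts in $x$,
\[
F'(r)+\int_0^\infty\frac{F''(x+r)}{F(x)}\,dx
=\int_0^\infty\frac{F'(x+r)F'(x)}{F(x)^2}\,dx=-Q_i(\ph;r).
\]
This vanishes for $r>K$, and the lemma follows.
\end{proof}

Although we do not need it, the leading term has a Poisson interpretation.
Extend $\ph$ by zero to the negative half-line and let
$g(s,v)=\int_s^{s+v}\ph(y)\,dy$. Then
\[
e^{ig(s,v)}-1-ig(s,v)=-\iint_{s<x<x'<s+v}\ph(x)\ph(x')\,
e^{i\int_x^{x'}\ph(y)dy}\,dx\,dx'.
\]
By (\ref{G}), the intervals $(s,s+v)$ that cover $[x,x']$ have mass
$G(x'-x)$ under $\mu^{-1}ds\,\nu(dv)$. So $-\int Q_i(\ph;r)G(r)\,dr$ is
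exactly the logarithm of $Ee^{i\int g\,d\widetilde N}$, where
$\widetilde N$ is a compensated Poisson measure with that intensity.

\subsection{The characteristic functional under scaling}

In the setting of Theorem \ref{thmICR} let $b_m=a_m$. For both theorems put
$\eps_m=a_m/b_m$ and
\[
S_m(x)=\eps_m\sum_{k=1}^mZ^k_{a_m}(x)
=-\frac\mu{b_m}\sum_{k=1}^m\Big(T^k_{a_mx}-\frac{a_mx}\mu\Big),
\]
where $Z^k_a(x)=x-\mu T^k_{ax}/a$. The processes in the theorems are
$-S_m/\mu$. By (\ref{Gasym}),
\begin{equation}\label{regime}
\eps_m\to\eps,\qquad \beta m\eps_m^2G(a_m)\to\kappa,
\end{equation}
with $(\eps,\kappa)=(0,1)$ in Theorem \ref{thmFBM} and
$(\eps,\kappa)=(1,c^\beta)$ in Theorem \ref{thmICR}. From now on $m$ is so
large that $a_m\ge1$ and $\eps_m\le1$.

\begin{lemma}\label{lemLimit}
As $m\to\infty$,
$Ee^{i\langle f,S_m\rangle}\to\exp\{-\kappa\Lambda_{i\eps}(\ph)\}$.
\end{lemma}

\begin{proof}
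Write $a=a_m$. The subordinator $\widetilde X_{at}/a$ has L\'evy tail
$a\nu(ay,\infty)$ and mean $\mu t$. Its stationary delay (\ref{G}) has tail
$G(ar)$, which is the tail of $X_0/a$. The inverse of $X_{at}/a$ is
$T_{ax}/a$. We may thus apply Lemma \ref{lemDynkin} with $Z_a$, $G(a\,\cdot)$
and $\eps_mf$ in place of $Z$, $G$ and $f$.

By (\ref{Potter}), $\int_0^KG(ar)\,dr\le C\,G(a)$. Together with
$E\|Z_a\|^2\to0$, this shows that the remainder is $o(\eps_m^2G(a))$. Hence
\[
m\big(Ee^{i\eps_m\langle f,Z_a\rangle}-1\big)
=-m\eps_m^2G(a)\Big(\int_0^KQ_{i\eps_m}(\ph;r)\frac{G(ar)}{G(a)}\,dr+o(1)\Big).
\]
Here $|Q_{i\eps_m}(\ph;r)|\le K\|f\|_1^2$. By (\ref{Gasym}), (\ref{Potter}),
(\ref{regime}) and dominated convergence, the right side tends to
$-\kappa\Lambda_{i\eps}(\ph)$. It remains to note that
$Ee^{i\langle f,S_m\rangle}=(Ee^{i\eps_m\langle f,Z_a\rangle})^m$.
\end{proof}

\section{Completion of the proofs}

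\subsection{Tightness and convergence in $C[0,\infty)$}

The processes $S_m$ are continuous and start at zero. By independence,
(\ref{incr}) and (\ref{regime}), for each $K$,
\[
E\big(S_m(y)-S_m(x)\big)^2\le C\,m\eps_m^2G(a_m)|y-x|^{1+q}
\le C'|y-x|^{1+q},\qquad x,y\in[0,K],
\]
with $C'$ independent of $m$. Since $1+q>1$, the sequence is tight by
Kolmogorov's criterion \cite[Theorem 12.3]{Bi}. Let $S$ be a subsequential
limit. The functional $\langle f,\cdot\rangle$ is continuous on
$C[0,\infty)$, so Lemma \ref{lemLimit} gives
$Ee^{i\langle f,S\rangle}=\exp\{-\kappa\Lambda_{i\eps}(\ph)\}$ for every
continuous $f$ with compact support.

Apply this to
$f_k(x)=\sum_j\theta_j(\rho_k(x-x_j)-\rho_k(x-x_{j-1}))$, where $\rho_k$ is
a continuous probability density on $\mathbb R$ supported in $[0,1/k]$. The
functions $\ph_k(x)=\int_x^\infty f_k(y)\,dy$ are uniformly bounded, vanish
beyond $x_n+1$, and converge pointwise to the step function $\ph$ in
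(\ref{step}). Continuity of $S$ and dominated convergence yield
\begin{equation}\label{fdd}
E\exp\Big\{i\sum_{j=1}^n\theta_j\big(S(x_j)-S(x_{j-1})\big)\Big\}
=\exp\{-\kappa\Lambda_{i\eps}(\ph)\}.
\end{equation}
As $S(0)=0$, this determines the law of $S$. Therefore $S_m\Rightarrow S$
along the whole sequence.

\subsection{The limit under intermediate scaling}

Here $\eps=1$ and $\kappa=c^\beta$. Define $Y_\beta(x)=S(cx)/c$, so that
$-S(x)/\mu=-\mu^{-1}c\,Y_\beta(x/c)$, and let
$\xi=\sum_j\theta_j(Y_\beta(x_j)-Y_\beta(x_{j-1}))$. A change of variables
gives $\Lambda_z(c^{-1}\ph(\cdot/c))=c^{-\beta}\Lambda_z(\ph)$. By
(\ref{fdd}), for real $t$,
\[
Ee^{it\xi}=\exp\{-\Lambda_i(t\ph)\}=\exp\{-t^2\Lambda_{it}(\ph)\}.
\]
This is the value at $z=it$ of the entire function
$\exp\{z^2\Lambda_z(\ph)\}$. If a characteristic function has an entire
extension, then all exponential moments are finite and are given by that
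extension \cite[Theorem 7.1.1]{Lu}. Thus
$Ee^{z\xi}=\exp\{z^2\Lambda_z(\ph)\}$ for all $z$. The derivative at $z=0$
gives $E\xi=0$, and the value at $z=1$ gives (\ref{cgf}) by Remark b).
This proves Theorem \ref{thmICR}. \qed

\subsection{The limit under Gaussian scaling}

Here $\eps=0$ and $\kappa=1$. Since $\Lambda_0$ is a quadratic form,
(\ref{fdd}) shows that $S$ is a centered Gaussian process with
\[
E\big(S(x+h)-S(x)\big)^2=2\Lambda_0(1_{(x,x+h]})
=\frac2\beta\int_0^h(h-r)\,r^{-\beta}\,dr=\sigma_\beta^2h^{2-\beta}.
\]
Hence $-S$ has the law of $\sigma_\beta B_H$ with $H=1-\beta/2$. This proves
Theorem \ref{thmFBM}. \qed

\begin{thebibliography}{99}

\bibitem{Bi} P. Billingsley, \emph{Convergence of Probability Measures},
Wiley, New York, 1968.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels,
\emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{CN} H. Carlsson and O. Nerman, An alternative proof of Lorden's
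renewal inequality, \emph{Adv. Appl. Probab.} 18 (1986), 1015--1016.

\bibitem{DK11} C. Dombry and I. Kaj, The on-off network traffic model under
intermediate scaling, \emph{Queueing Syst.} 69 (2011), 29--44.

\bibitem{DK13} C. Dombry and I. Kaj, Moment measures of heavy-tailed renewal
point processes: asymptotics and applications, \emph{ESAIM Probab. Stat.}
17 (2013), 567--591.

\bibitem{Ga} R. Gaigalas, A Poisson bridge between fractional Brownian motion
and stable L\'evy motion, \emph{Stochastic Process. Appl.} 116 (2006),
447--462.

\bibitem{GK} R. Gaigalas and I. Kaj, Convergence of scaled renewal processes
and a packet arrival model, \emph{Bernoulli} 9 (2003), 671--703.

\bibitem{HS} K. van Harn and F. W. Steutel, Stationarity of delayed
subordinators, \emph{Stoch. Models} 17 (2001), 369--374.

\bibitem{KML} I. Kaj and A. Martin-L\"of, Scaling limit results for the sum
of many inverse L\'evy subordinators, arXiv:1203.6831 (2012).

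\bibitem{KT} I. Kaj and M. S. Taqqu, Convergence to fractional Brownian
motion and to the Telecom process: the integral representation approach, in
\emph{In and Out of Equilibrium 2}, Birkh\"auser, Basel, 2008, 383--427.

\bibitem{KW} O. Kella and W. Whitt, Useful martingales for stochastic storage
processes with L\'evy input, \emph{J. Appl. Probab.} 29 (1992), 396--403.

\bibitem{La} A. N. Lager{\aa}s, A renewal-process-type expression for the
moments of inverse subordinators, \emph{J. Appl. Probab.} 42 (2005),
1134--1144.

\bibitem{LPS} R. Leipus, V. Pilipauskait\.e and D. Surgailis, Aggregation of
network traffic and anisotropic scaling of random fields, arXiv:2112.01893
(2021).

\bibitem{Lu} E. Lukacs, \emph{Characteristic Functions}, 2nd ed., Griffin,
London, 1970.

\end{thebibliography}

\end{document}
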